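\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Z}{\mathbb{Z}} \nc{\FF}{\mathbb{F}}
\nc{\g}{\mathfrak{g}} \nc{\ep}{\varepsilon} \nc{\mi}{^{-1}}
\nc{\cA}{\mathcal{A}} \nc{\cB}{\mathcal{B}} \nc{\cD}{\mathcal{D}}
\nc{\cR}{\mathcal{R}} \nc{\cT}{\mathcal{T}} \nc{\cZ}{\mathcal{Z}}
\nc{\cP}{\mathcal{P}} \nc{\cM}{\mathcal{M}} \nc{\Gr}{\mathbf{R}}
\nc{\sK}{\mathsf{K}} \nc{\sV}{\mathsf{V}} \nc{\sP}{\mathsf{P}}
\nc{\sfc}{\mathsf{c}} \nc{\sfn}{\mathsf{n}} \nc{\tG}{\widetilde{G}}
\nc{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Tr}{Tr}
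\DeclareMathOperator{\Ad}{Ad} \DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt} \DeclareMathOperator{\Rep}{Rep}

\title[Rigidity of $q$-opers for quantum symmetric pairs]
{Rigidity of $q$-opers and Baxter functions for affine quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the joint spectrum of the boundary transfer matrices attached to affine quantum symmetric pairs of type $\mathsf{ADE}$, with arbitrary Satake diagrams. Every joint eigenvalue defines a $q$-oper. We prove a ``rigidity theorem'': up to semisimplification, this $q$-oper is that of the chain with no sites, with a shifted boundary parameter. Hence the empty chain decides whether an eigenvalue is given by the usual Bethe ansatz. For generalized $q$-Onsager algebras with generic parameters, we show that the Galois group of every eigenvalue is as large as possible, so that the Frenkel--Hernandez theorem has no literal boundary analogue. We then prove a replacement. All eigenvalues are obtained from $q$-characters by substituting Baxter functions, and these are combinations, with Laurent polynomial coefficients, of finitely many series attached to the empty chain.
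\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Characters and spectra}

Frenkel and Reshetikhin \cite{FR} put $q$-characters to two uses. The first is to describe finite dimensional modules over a quantum loop algebra $U=U_qL\g$. The second is to describe the spectra of closed spin chains. They conjectured that every eigenvalue of the transfer matrix with auxiliary module $V$ is obtained from $\chi_q(V)$ by a substitution
\[
Y_{i,b}\mapsto f_i(bz)\,\frac{Q_i(q\mi bz)}{Q_i(qbz)},
\]
where the $Q_i$ are polynomials and $f_i$ depends on the state only through a constant. This was proved by Frenkel and Hernandez \cite{FH}.

For affine quantum symmetric pairs (QSP), the first half of this theory was initiated by Prze\'zdziecki \cite{Prz}. His factorization theorem computes the spectra of the Lu--Wang series $\Theta_i(z)$ on modules restricted from $U$. Further developments can be found in \cite{LiP, ALPV, BG}. The present paper concerns the second half. The relevant commuting operators are Sklyanin's boundary transfer matrices \cite{Skl}, which Appel and Vlaar constructed for all affine QSP \cite{AV4}. The problem of extending \cite{FH} to them is posed in \cite[\S 1.6]{AV3}.

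\subsection{Earlier work on open chains}

For non-diagonal boundaries, such as those given by the split QSP of \cite{Prz}, the transfer matrices do not preserve weights. Even the open XXZ chain ($\g=\mathfrak{sl}_2$) then behaves differently from the closed one. The following results are the closest to ours:
\begin{enumerate}[label=\roman*)]
\item the usual Bethe ansatz applies if the boundary parameters satisfy a constraint \cite{Nep};
\item for general parameters, one can keep $Q$ polynomial by adding an inhomogeneous term to Baxter's equation, which gives up the $q$-character form \cite{CYSW, KMN};
\item alternatively, one can keep the equation and allow non-polynomial $Q$, as Lazarescu and Pasquier \cite{LP} did for spin $1/2$. Their state-independent Wronskian is a forerunner of Theorem \ref{intro rigid}.
\end{enumerate}
Boundary $Q$-operators in rank one were also studied in \cite{BT, VW}, and $q$-opers attached to solutions of open Bethe equations appear in \cite{KSS}. These works treat particular Lie types and modules.

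\subsection{The main results}

We address the following question.

\emph{What takes the place of Baxter polynomials for an arbitrary affine quantum symmetric pair?}

Let $\g$ be simple of type $\mathsf{ADE}$, let $G$ be the corresponding simply connected group, and let $q\in\C^\times$ not be a root of unity. Fix two QSP subalgebras $\cB,\cB'\subset U$ with the same diagram automorphism, normalized as in \S\ref{ss: K}, and a simple finite dimensional $U$-module $W$.

For each simple auxiliary module $L(m)$, the boundary transfer matrix is a scalar series times a rational function $t\cl{m}\in\End(W)(z)$. The scalar series are encoded by rational functions $D_i(z)$ which do not depend on the state. A joint eigenvalue $\Lambda$ assigns to each $m$ a rational function $\Lambda\cl{m}$. We say that $\Lambda$ is \emph{given by} nonzero series $y_i(z)$ if
\begin{equation}\label{eq: ansatz}
\Lambda\cl{m}=\sum_{m'}\dim L(m)_{m'}\; D(m'/m)\, y(m')\qquad\text{for all dominant } m.
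\end{equation}
The sum runs over the monomials of $\chi_q(L(m))$. The maps $y$ and $D$ are multiplicative, with $y(Y_{i,b})=y_i(bz)$ and $D(A_{i,b})=D_i(bz)$. We say that $\Lambda$ is of \emph{Bethe form} if it is given by rational functions. This is what the conclusion of \cite{FH} would provide.

\subsubsection{The rigidity theorem}

An eigenvalue $\Lambda$ determines a $q$-oper. For each simple $G$-module $\sV_\lambda$, it therefore determines a $q^2$-difference module $\cD_\lambda(\Lambda)$ over $\C(z)$ of dimension $\dim\sV_\lambda$. For $\mathfrak{sl}_2$ and the fundamental weight, this is Baxter's equation.

For each weight $\mu$ there is also a \emph{vacuum eigenvalue} $\Lambda^\mu$, defined in \eqref{eq: vac}. It is a trace of the two K-matrices with a torus element inserted, and does not involve $W$.

\begin{thm}\label{intro rigid}
Let $\mu_1,\dots,\mu_d$ be the weights of $W$, listed with multiplicity. The joint eigenvalues on $W$, listed with multiplicity, can be numbered $\Lambda_1,\dots,\Lambda_d$ so that $\cD_\lambda(\Lambda_j)$ and $\cD_\lambda(\Lambda^{\mu_j})$ have the same composition factors, for all $j$ and $\lambda$.
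\end{thm}

No genericity assumption is made on the boundary parameters or on $W$. The theorem gives a criterion for the Bethe ansatz which involves only the boundaries.

\begin{cor}\label{intro crit}
The eigenvalue $\Lambda_j$ is of Bethe form if and only if $\Lambda^{\mu_j}$ is.
\end{cor}

\subsubsection{Generalized $q$-Onsager algebras}

Now let $\cB$ and $\cB'$ be standard generalized $q$-Onsager algebras, as in \cite{Prz}, with parameters $\mathbf{c}$ and $\mathbf{c}'$. Their relative position is an element $h$ of the maximal torus of $G$ with $\alpha_i(h)^2=q^2c_i/c_i'$. We call $h$ \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}(q)$.

\begin{thm}\label{intro galois}
Let $h$ be generic. For every $W$, the $q$-oper of every joint eigenvalue on $W$ is gauge equivalent over $\C(z)$ to the $q$-oper of its vacuum eigenvalue, and its difference Galois group contains $G$. In particular, no eigenvalue is of Bethe form.
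\end{thm}

The correct analogue of the Frenkel--Hernandez theorem is the following.

\begin{thm}\label{intro poly}
Let $h$ be generic, let $\mu$ be a weight, and put $u=h^2K_{-2\mu}$. There are Laurent series $\psi_{i,a}(z)$, $1\le a\le\dim\sV_{\omega_i}$, independent of $W$, with the following property. Every joint eigenvalue which is matched with $\mu$ in Theorem \ref{intro rigid} is given by
\[
y_i(z)=\omega_i(u)\,\frac{Q_i(q\mi z)}{Q_i(qz)},\qquad Q_i(z)=\sum_a P_{i,a}(z)\,\psi_{i,a}(z),
\]
where the $P_{i,a}$ are Laurent polynomials. The series $Q_i(q^{2k}z)$, $k\in\Z$, span a $\C(z)$-vector space of dimension exactly $\dim\sV_{\omega_i}$.
\end{thm}

Up to a fixed denominator, the $\psi_{i,a}$ are the coordinates of a power series solution of the vacuum difference system. Each state is thus again described by finitely many polynomials.

\subsubsection{Proof outline}

We replace $W$ by its spectral shift $W(\ep\mi)$. At $\ep=0$ the eigenvalues become the vacuum eigenvalues. The main step is to show that all iterates of the difference operator have uniformly bounded degree in $\ep$. Their principal minors are transfer matrices of Kirillov--Reshetikhin modules, whose poles are controlled by Drinfeld--Cartan series. A valuation argument in the Grothendieck ring extends this control to all matrix entries. Bounded degree forces the composition factors to be independent of $\ep$, which is Theorem \ref{intro rigid}.

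In split type, the vacuum eigenvalue is invariant under the Weyl group acting on $h$. For generic $h$, this leaves two possibilities for the root system of its Galois group, and a rank one calculation excludes the empty one.

\subsection{Limitations and open problems}

We consider only simply laced $\g$, and only modules restricted from $U$. Like the theorem of \cite{FH}, Theorem \ref{intro poly} gives the form of every eigenvalue. We do not determine which tuples $(P_{i,a})$ occur, nor their degrees. It would also be interesting to find closed formulae for the series $\psi_{i,a}$ in higher rank.

\subsection{Organization}

Sections \ref{sec: loop} and \ref{sec: transfer} introduce the transfer matrices, and Section \ref{sec: opers} the $q$-opers. Section \ref{sec: apparent} contains the degree bound. Theorem \ref{intro rigid} and Corollary \ref{intro crit} are proved in Section \ref{sec: rigid}, and Theorems \ref{intro galois} and \ref{intro poly} in Section \ref{sec: onsager}.

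\section{Quantum loop algebras}\label{sec: loop}

\subsection{Conventions}

Let $I$ be the set of nodes of the Dynkin diagram of $\g$, and write $i\sim j$ for adjacent nodes. Let $\mathsf{Q}$ be the root lattice, $\mathsf{h}$ the Coxeter number and $i\mapsto i^*$ the opposition involution. Fix a compatible system of rational powers of $q$.

We use the generators $E_i,F_i,K_i$ and $x^\pm_{i,n},h_{i,n},\phi_i^\pm(z)$ of $U$, and the coproduct, from \cite{Prz}. The antipode is $S$. For $\beta\in\mathsf{Q}$, let $U_\beta$ be the part of degree $\beta$ in the Drinfeld gradation. By \cite[Proposition 7.1]{Dam}, the $h_{i,n}$ are primitive modulo $\sum_{\beta>0}U_{-\beta}\otimes U_\beta$. Taking commutators with $F_i$ gives
\begin{equation}\label{eq: cop}
\Delta(x^-_{i,n})\in 1\otimes x^-_{i,n}+\sum_{\beta>0}U_{-\beta}\otimes U_{\beta-\alpha_i}.
\end{equation}

All $U$-modules are finite dimensional of type $1$. The maximal torus $T\subset G$ acts on them through the weight decomposition, and $K_\mu\in T$ acts on weight $\nu$ by $q^{(\mu,\nu)}$. The module $V(z)$ is obtained from $V$ by letting $E_0,F_0$ act as $zE_0,z\mi F_0$.

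\subsection{The normalized Grothendieck ring}

We refer to \cite{FR, FM} for $q$-characters. Let $\cM$ be the group of Laurent monomials in the variables $Y_{i,b}$, and put $A_{i,b}=Y_{i,qb}Y_{i,q\mi b}\prod_{j\sim i}Y_{j,b}\mi$. The simple modules $L(m)$ are labelled by dominant monomials. Every monomial of $\chi_q(L(m))$ is $m$ times a product of factors $A_{i,b}\mi$. The lowest one is $m^-$, where $m\mapsto m^-$ is multiplicative and $Y_{i,b}^-=Y\mi_{i^*,q^{\mathsf{h}}b}$.

We need a version of the Grothendieck ring $\Rep U$ which records scalar normalizations. Put $D_{i,b}=1\otimes A_{i,b}$ and $\cl{m}=[L(m)]\otimes m\mi$ in $\Rep U\otimes\C[\cM]$, and define
\[
\cZ=\C[D_{i,b}^{\pm1}],\qquad \Gr=\bigoplus_m\cZ\cl{m}.
\]
Write $D(n)=1\otimes n$ if $n$ is a Laurent monomial in the $A_{i,b}$. Then
\begin{equation}\label{eq: mult}
\cl{m}\cl{m'}=\sum_{m''}[L(m)\otimes L(m'):L(m'')]\;D(m''/mm')\,\cl{m''}.
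\end{equation}
Since $\Rep U$ is a polynomial ring in the fundamental classes, $\Gr$ is a polynomial ring over $\cZ$ in the $\cl{Y_{i,b}}$. The $q$-character gives an injective $\cZ$-algebra homomorphism
\[
\chi\colon\Gr\to\cZ[Y_{i,b}^{\pm1}],\qquad \cl{m}\mapsto\sum_{m'}\dim L(m)_{m'}\,D(m'/m)\,m'.
\]

\subsection{Kirillov--Reshetikhin modules}\label{ss: KR}

Fix $\xi\colon I\to\{0,1\}$, not identically $1$, with $\xi_i\ne\xi_j$ for $i\sim j$. For an integer $p$, write $i\equiv p$ if $p-\xi_i$ is even. When the second subscript is named $p$ or $s$, we abbreviate $Y_{i,q^p}$ to $Y_{i,p}$, and likewise for $D$. Put
\[
r_{i,p}=\cl{Y_{i,p}},\qquad m_i[p,s]=\prod_{p\le p'\le s,\ i\equiv p'}Y_{i,p'}.
\]
For $p<s$ with $i\equiv p$ and $i\equiv s$, the $T$-system \cite{Nak, Her} reads
\begin{multline}\label{eq: T-system}
\cl{m_i[p,s-1]}\cl{m_i[p+1,s]}=\cl{m_i[p,s]}\cl{m_i[p+1,s-1]}\\
+(D_{i,p+1}D_{i,p+3}\cdots D_{i,s-1})\mi\prod_{j\sim i}\cl{m_j[p+1,s-1]}.
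\end{multline}

Let $\Gr_N$ be the $\cZ$-subalgebra generated by the $r_{i,p}$ with $i\equiv p\le N$. For $x\in\Gr_N$, let $\chi_N(x)$ be obtained from $\chi(x)$ by deleting all monomials which involve some $Y_{i,p}$ with $p>N$. By \cite{HL}, this truncated $q$-character is an injective ring homomorphism, and
\begin{equation}\label{eq: trunc}
\chi_N\cl{m_i[p,N]}=m_i[p,N].
\end{equation}

\subsection{Poles of R-matrices}\label{ss: R}

The universal R-matrix factorizes as $\cR=\cR^+\cR^0\cR^-\cR^\infty$; see \cite{Dam} and \cite[\S 7]{FH}. Here $\cR^\pm-1$ is a sum of terms in $U_{\pm\beta}\otimes U_{\mp\beta}$ with $\beta>0$. The factor $\cR^0$ involves only the $h_{i,n}\otimes h_{j,-n}$ with $n>0$, and $\cR^\infty$ acts on weights $(\mu,\nu)$ by $q^{-(\mu,\nu)}$.

Let $\cR_{V,W}(x)\in\End(V\otimes W)[[x]]$ be the action of $\cR$ on $V(x)\otimes W$. For simple $V$ and $W$, it is a scalar series times a rational function. If this rational function is normalized to fix the product of the lowest weight vectors, it is regular at $0$ and, by unitarity, at $\infty$.

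Let $\tilde h_{i,-n}$ be the linear combination of the $h_{j,-n}$ such that $[\tilde h_{i,-n},x^\pm_{j,k}]=\pm\delta_{ij}\frac{[n]}{n}x^\pm_{j,k-n}$. Put
\[
\cT_i(x)=\exp\Big(\sum_{n>0}\frac{\tilde h_{i,-n}}{[n]}x^n\Big),\qquad \cT_{Y_{i,b}}(x)=\cT_i(q\mi bx)\,\cT_i(qbx)\mi,
\]
and define $\cT_m(x)$ for all $m\in\cM$ by multiplicativity. Then $\cT_{A_{i,b}}(x)=K_i\phi_i^-((bx)\mi)$.

Let $v^-$ be the lowest weight vector of $L(m)$, and $(v^-)^*$ the dual weight covector. The explicit formula for $\cR^0$ gives
\begin{equation}\label{eq: block}
((v^-)^*\otimes1)\,\cR_{L(m),W}(x)\,(v^-\otimes1)=\cT_{m^-}(x)\,K_{-\wt m^-}.
\end{equation}

From now on $W$ is a fixed simple module. The next lemma is a form of the polynomiality theorem for $\cT_i$ in \cite{FH}.

\begin{lem}\label{lem: poly}
Let $\Pi_i^+(x)$ be the action of $\cT_i(x)$ on $W$, divided by its eigenvalue on the highest weight vector. Let $\Pi_i^-(x)$ be the action of $\cT_i(x)\mi$, divided by its eigenvalue on the lowest weight vector. Both are polynomials in $x$.
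\end{lem}

\begin{proof}
Conjugation by $\cT_i(x)^{\pm1}$ sends $x^\mp_{j,k}$ to $x^\mp_{j,k}-\delta_{ij}\,x\cdot x^\mp_{j,k-1}$. The module $W$ is generated by the $x^-_{j,k}$ from its highest weight vector, and by the $x^+_{j,k}$ from its lowest weight vector.
\end{proof}

Let $\theta^+_m(x)$ and $\theta^-_m(x)$ be the eigenvalues of $\cT_m(x)$ on the highest and lowest weight vectors of $W$. The \emph{order} of a matrix at a point is the minimum of the orders of its entries. The use of one block to control the poles of an R-matrix is modelled on \cite{HZ}.

\begin{lem}\label{lem: block}
For either sign, $\theta^\pm_{m^-}(x)\mi\cR_{L(m),W}(x)$ is rational, and regular at $0$ and $\infty$. At each $x_0\in\C^\times$ it has the same order as $\theta^\pm_{m^-}(x)\mi\cT_{m^-}(x)$.
\end{lem}

\begin{proof}
By \eqref{eq: block} and Lemma \ref{lem: poly}, the eigenvalue of this operator on the product of the lowest weight vectors is a constant times a product of ratios $f(ax)/f(a'x)$, with $f$ a polynomial and $f(0)=1$. This proves the first statement.

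Put $V=L(m)(x_0)$. The leading Laurent coefficient at $x_0$, composed with the flip, is a nonzero module map $V\otimes W\to W\otimes V$. We must show that its block \eqref{eq: block} is nonzero. The map corresponds to an embedding $V\to W\otimes V\otimes W^*$. Call a nonzero vector \emph{singular} if it is killed by $U_\beta$ for all $\beta\notin\mathsf{Q}^+$. The image of $v^-$ is singular, and the singular vectors of $V$ are the multiples of $v^-$. So it suffices to prove the following claim: from a singular vector $\gamma\in Y\otimes Y'$ one can obtain a singular vector in either factor, by applying a linear form to the other factor.

By the triangular decomposition of $U$ and its image under $S$, a vector is singular if it is killed by all the $x^-_{i,n}$, or by all the $S(x^-_{i,n})$. Take a nonzero component of $\gamma$ whose $Y$-weight is maximal. By \eqref{eq: cop}, it is killed by $1\otimes x^-_{i,n}$, which gives a singular vector in $Y'$. Applying $S$ to \eqref{eq: cop} shows in the same way that a component of maximal $Y'$-weight is killed by $S(x^-_{i,n})\otimes1$. This gives a singular vector in $Y$.
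\end{proof}

\section{Boundary transfer matrices}\label{sec: transfer}

\subsection{K-matrices}\label{ss: K}

Let $\cB\subset U$ be a QSP right coideal subalgebra, attached to any generalized Satake diagram of $\widehat\g$, with diagram automorphism $\tau$. Put $\psi=\omega\tau$, where $\omega$ is the Chevalley involution. It is an algebra automorphism which reverses the coproduct.

After applying a spectral shift to $\cB$, we may assume that its parameters are normalized as in \cite{AV2}. Appel and Vlaar \cite{AV1, AV2} construct invertible operators $\sK_V\in\End(V)((z))$, acting on $V(z)$, with the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item They are natural in $V$, and $\sK_{V(b)}(z)=\sK_V(bz)$. Moreover $\sK_Vx=\psi(x)\sK_V$ for $x\in\cB$.
\item $\sK_{V\otimes V'}=(1\otimes\sK_{V'})\cdot(\psi\otimes\mathrm{id})(\cR_{21}\mi)\cdot(\sK_V\otimes1)$.
\item If $V$ is simple, then $\sK_V$ is a scalar series times a rational function.
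\end{enumerate}
This is their \emph{semi-standard} K-matrix. If $\tau(0)\neq0$, they use a $\tau$-invariant grading, which differs from ours by a change of variable and conjugation by a torus element.

For the other boundary, take a second such subalgebra with the same $\tau$. Apply to it, and to its K-matrix, the automorphism $\varrho$ which multiplies every $E_i$ by $q$ and every $F_i$ by $q\mi$. Call the results $\cB'$ and $\sK'$. Since $\varrho\psi\varrho\mi=\psi S^2$, the pair $(\cB',\sK')$ satisfies (K1)--(K3) with $\psi S^2$ in place of $\psi$.

Let $\overline V=(V^\psi)^*$ be the dual of the $\psi$-twist of $V$. Then $\overline{V\otimes V'}=\overline V\otimes\overline{V'}$ and $\overline{V(z)}\cong\overline V(z\mi)$. There are a diagram automorphism $\eta$ of $I$ and a constant $\kappa$ such that the lowest monomial of $\overline{L(m)}$ is $m^\dag$, where
\[
Y_{i,b}^\dag=Y\mi_{\eta(i),\kappa/b}.
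\]
For duals and the Chevalley involution, see \cite{CP, FM}. A diagram automorphism fixing $0$ permutes the Drinfeld generators, up to a spectral shift by $\pm1$. A rotation of the affine diagram preserves $q$-characters. Indeed, it is the product of a translation in the braid group, which fixes the $h_{i,n}$ \cite{Beck}, and a finite braid group element, which acts on modules by conjugation.

\subsection{Spherical functions}

Put $X_V=V(z)\otimes\overline{V(z)}$. We identify it with $\End(V)((z))$, where $x\in U$ acts by $f\mapsto x_{(1)}f\,\psi(Sx_{(2)})$. Define a vector and a covector by
\[
k_V=\sK_V\mi\in X_V,\qquad k'_V(f)=\Tr(\sK'_Vf).
\]
By (K1) and the coideal property, $k_V$ is $\cB$-invariant and $k'_V$ is $\cB'$-invariant. The \emph{spherical function} of $V$ is $\varphi_V(x)=k'_V(xk_V)$, for $x\in U$ or $x\in T$.

\begin{lem}\label{lem: fusion}
Let $\check R\colon\overline{V(z)}\otimes V'(z)\to V'(z)\otimes\overline{V(z)}$ be the braiding defined by $\cR_{21}\mi$. Then
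\[
k_{V\otimes V'}=\check R_{23}(k_V\otimes k_{V'}),\qquad k'_{V\otimes V'}=(k'_V\otimes k'_{V'})\check R_{23}\mi.
\]
\end{lem}

\begin{proof}
Write $\cR_{21}\mi=\sum a\otimes b$, so that its inverse is $\sum Sa\otimes b$. By (K2),
\begin{align*}
\sK\mi_{V\otimes V'}&=\sum\sK_V\mi\psi(Sa)\otimes b\,\sK_{V'}\mi,\\
\Tr\big(\sK'_{V\otimes V'}(f\otimes f')\big)&=\sum\Tr\big(\sK'_Vf\,\psi(S^2a)\big)\Tr\big(\sK'_{V'}bf'\big).
\end{align*}
These are the two claimed identities.
\end{proof}

By (K3), we can choose series $\sfc_i(z)$ such that $\sfc_i(z)\mi k_V\otimes k'_V$ is rational for $V=L(Y_{i,1})$. Define a character $\sfc\colon\cM\to\C((z))^\times$ by $\sfc(Y_{i,b})=\sfc_i(bz)$.

\begin{lem}\label{lem: c}
For $V=L(m)$, the tensor $\sfc(m)\mi k_V\otimes k'_V$ is rational. Moreover, $\sfc(A_{i,b})$ is rational.
\end{lem}

\begin{proof}
Let $Y$ be a tensor product of fundamental modules with highest monomial $m$. By Lemma \ref{lem: fusion}, the scalar factors of the R-matrices cancel in $k_Y\otimes k'_Y$. Hence $\sfc(m)\mi k_V\otimes k'_V$ is rational for $V=Y$ and, by naturality, for every composition factor $V$ of $Y$. This applies to $L(m)$. For $m=Y_{i,q\mi b}Y_{i,qb}$ it also applies to $L(mA_{i,b}\mi)$. Comparing the two normalizations for this last module proves the second statement.
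\end{proof}

\subsection{Transfer matrices}

We introduce a second variable $\ep$, and let $\cR$ act on $X_V\otimes W(\ep\mi)$. The \emph{boundary transfer matrix} is
\begin{equation}\label{eq: transfer}
\begin{split}
t_V&=(k'_V\otimes1)\,\cR\,(k_V\otimes1)\\
&=\Tr_V\big(\sK'_V\;\cR_{V(z),W}(\ep)\;\sK_V\mi\;\cR_{V(z)^\psi,W}(\ep)\mi\big).
\end{split}
\end{equation}
It lies in $\End(W)((z))[[\ep]]$. The second expression is Sklyanin's double row formula, and shows that $t_V$ is additive in exact sequences. The first, together with Lemma \ref{lem: fusion}, shows that $t_{V\otimes V'}=t_Vt_{V'}$. So $V\mapsto t_V$ is a ring homomorphism, as in \cite{AV4}. For the same reasons, so is $V\mapsto\varphi_V(h)$ for each $h\in T$.

Put $F=\C(z)$ and $\FF=F(\ep)$. By a \emph{place} we mean a place of $\FF$ over $F$. The places $\ep=cz^{\pm1}$, with $c\in\C^\times$, will be called \emph{moving}. Define
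\[
\sfn(m)=\theta^-_{m^-}(\ep z)\,\theta^+_{m^\dag}(\ep/z),\qquad \Xi_m=\sfn(m)\mi\,\cT_{m^-}(\ep z)\,\cT_{m^\dag}(\ep/z).
\]
Both are multiplicative in $m$. By Lemma \ref{lem: poly},
\begin{equation}\label{eq: Xi}
\Xi_{Y_{i,b}}=\Pi_i(q\mi bz)\,\Pi_i(qbz)\mi,\qquad \Pi_i(z)=\Pi^-_{i^*}(q^{\mathsf{h}}\ep z)\,\Pi^+_{\eta(i)}(\kappa\ep/z),
\end{equation}
and $\Pi_i(z)\in\End(W)\otimes F[\ep]$.

Let $\pi_i(x)=\prod(1-x/c)$, where the product runs over the factors $Y_{i,c}$ of the highest monomial of $W$. Put $\cP_i(z)=\pi_i(\ep z)\pi_{\eta(i)}(\kappa\ep/z)$. The formula for $\cT_{A_{i,b}}$ gives
\begin{equation}\label{eq: D}
D_i(z):=\sfc(A_{i,1})\,\sfn(A_{i,1})=\sfc(A_{i,1})\,\frac{\cP_i(qz)}{\cP_i(q\mi z)}.
\end{equation}
This is a rational function, and a unit at every non-moving place.

\begin{pro}\label{pro: t}
The assignments $t\cl{m}=\sfc(m)\mi\sfn(m)\mi t_{L(m)}$ and $t(D_{i,b})=D_i(bz)$ define an algebra homomorphism $t\colon\Gr\to\End(W)\otimes\FF$. Its values are regular at all non-moving places, including $\ep=0,1,\infty$. At a moving place $v$, the action of $\sfn(m)\mi\cR$ on $X_{L(m)}\otimes W(\ep\mi)$ has order $\ord_v\Xi_m$.
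\end{pro}

\begin{proof}
This action is the product of two operators as in Lemma \ref{lem: block}. One is a rational function of $\ep z$, the other of $\ep/z$. Both are regular at non-moving places. At a moving place, one of the two arguments is non-constant, so the corresponding operator and its block are invertible there. Now use Lemmas \ref{lem: block} and \ref{lem: c}, and \eqref{eq: mult}.
\end{proof}

\subsection{Eigenvalues}\label{ss: eigen}

The operators $t\cl{m}(z)$ and $t\cl{m'}(bz)$ commute for all $b$. So, at $\ep=0$ or $\ep=1$, they can be made triangular in a basis of $W$ which is independent of $z$. The diagonal entries are homomorphisms $\Lambda\colon\Gr\to F$. The \emph{joint eigenvalues on $W$} are the diagonal entries at $\ep=1$.

At $\ep=0$ we have $\sfn(m)=1$, and $\cR$ is $\cR^\infty$ plus terms which lower the weight in $W$. Hence the diagonal entries at $\ep=0$ are the \emph{vacuum eigenvalues}
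\begin{equation}\label{eq: vac}
\Lambda^\mu\cl{m}=\sfc(m)\mi\varphi_{L(m)}(K_{-\mu}),\qquad \Lambda^\mu(D_{i,b})=\sfc(A_{i,b}),
\end{equation}
where $\mu$ runs over the weights of $W$ with multiplicity.

\section{$q$-Opers}\label{sec: opers}

The results of this section are, up to normalization, known. The identification of Kirillov--Reshetikhin classes with minors, and of the $q$-difference Miura transformation with $q$-characters, is due to Francone and Leclerc \cite{FL}; see also \cite{FKSZ, Zei}. We give proofs in the form that we need.

\subsection{The universal $q$-oper}

Let $\tG=G\rtimes(\C^\times)^I$. Here the $i$-th one-parameter subgroup $\delta_i(x)$ acts on the weight space of $\sV_\lambda$ of weight $\lambda-\sum_j\beta_j\alpha_j$ by $x^{\beta_i}$. The group $\tG$ is reductive with derived group $G$, and it acts faithfully on $\bigoplus_i\sV_{\omega_i}$. Let $\det_i\colon\tG\to\C^\times$ be the $i$-th coordinate of the projection to $(\C^\times)^I$. Let $B^\pm\subset\tG$ be the standard Borel subgroups, and $N^\pm$ their unipotent radicals.

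Let $v_\lambda\in\sV_\lambda$ be a highest weight vector and $v_\lambda^*$ the dual weight covector. Put $\Delta_\lambda(g)=v_\lambda^*gv_\lambda$ and $\Delta_i=\Delta_{\omega_i}$, so that $\Delta_\lambda$ is a product of the $\Delta_i$. Let $a_i(r)$ be the image of $\left(\begin{smallmatrix}r&-1\\1&0\end{smallmatrix}\right)$ under the $i$-th root homomorphism $SL_2\to G$. Define elements of $\tG(\Gr)$ by
\[
g_p=\prod_{i\equiv p}a_i(r_{i,p})\,\delta_i(D_{i,p+1}\mi),\qquad g_{[p,s]}=g_pg_{p+1}\cdots g_s.
\]
The factors of $g_p$ for different $i$ commute.

\begin{lem}\label{lem: minors}
We have $\Delta_i(g_{[p,s]})=\cl{m_i[p,s]}$.
\end{lem}

\begin{proof}
We use induction on $s-p$. The factors with index $j\ne i$ fix $v_{\omega_i}$ and $v_{\omega_i}^*$. We may therefore assume that $i\equiv p$ and $i\equiv s$. The case $p=s$ is clear, so let $p<s$ and put $g=g_{[p+1,s-1]}$.

Consider the $2\times2$ block of $g$ on the weights $\omega_i$ and $\omega_i-\alpha_i$ of $\sV_{\omega_i}$. By \cite[Theorem 1.17]{FZ}, its determinant is $\det_i(g)\prod_{j\sim i}\Delta_j(g)$. In these coordinates, $v^*_{\omega_i}g_p=(r_{i,p},-D_{i,p+1}\mi)$ and $g_sv_{\omega_i}=(r_{i,s},1)^t$. Therefore
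\[
\Delta_i(g_pg)\,\Delta_i(gg_s)=\Delta_i(g_pgg_s)\,\Delta_i(g)+{\det}_i(g_pg)\prod_{j\sim i}\Delta_j(g).
\]
This is the recursion \eqref{eq: T-system}, and $\Gr$ is a domain.
\end{proof}

\begin{lem}\label{lem: span}
Give the $D_{i,b}$ arbitrary nonzero values in a field containing $\C$, and keep the $r_{i,p}$ as indeterminates.
\begin{enumerate}
\item For large $s-p$, the flag $g_{[p,s]}B^+$ is a generic point of $\tG/B^+$.
\item For fixed $p$, the vectors $g_{[p,s]}v_\lambda$ span $\sV_\lambda$ over the field of fractions. For fixed $s$, the covectors $v_\lambda^*g_{[p,s]}$ span $\sV_\lambda^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The cosets $a_i(r)B^+$ are dense in $P_i/B^+$, where $P_i$ is the minimal parabolic subgroup. So, for a Schubert variety $Z$, the union of the sets $a_i(r)\delta_i(x)Z$ over all $r$ is dense in $P_iZ$. Iterating proves (1).

By (1), given $s$ and a large $s'$, the vector $g_{[p,s']}v_\lambda$ is a generic point of the highest weight orbit, up to scaling, over the field generated by the variables up to $s$. This orbit spans $\sV_\lambda$. Hence the span of the earlier vectors grows until it is all of $\sV_\lambda$. The argument for covectors is the same, with $B^-$ in place of $B^+$.
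\end{proof}

\subsection{The Miura transformation}

Let $\sigma$ denote the substitution $z\mapsto q^2z$. By a \emph{$q$-oper} we mean an algebra homomorphism $\Lambda\colon\Gr\to F$ which turns the spectral shift by $b$ into the substitution $z\mapsto bz$, for every $b$. The eigenvalues of \S\ref{ss: eigen} are $q$-opers. Put
\[
\cA_\Lambda=\Lambda(g_{[0,1]})\in\tG(F),\qquad \cD_\lambda(\Lambda)=(\sV_\lambda\otimes F,\ \cA_\Lambda\sigma).
\]
Thus $\cD_\lambda(\Lambda)$ is a \emph{difference module}, that is, a finite dimensional $F$-vector space with a bijective $\sigma$-semilinear operator. The $k$-th power of this operator is $\Lambda(g_{[0,2k-1]})\sigma^k$. Two $q$-opers are \emph{gauge equivalent} if $\cA_\Lambda=g\cA_{\Lambda'}\sigma(g)\mi$ for some $g\in\tG(F)$.

\begin{pro}\label{pro: miura}
Let $\Lambda$ be a $q$-oper, and let $E$ be $\C(z)$ or $\C((z))$.
\begin{enumerate}
\item Suppose that $\Lambda$ is given by $y_i\in E^\times$. Then there is $n\in N^-(E)$ such that $b=n\mi\cA_\Lambda\sigma(n)$ lies in $B^+$, and $\Delta_i(b)=y_i(q^{\xi_i}z)$. The entries of $n$ are Laurent polynomials in shifts of the $y_j$ and $D_j$.
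\item Suppose that $\Psi\in\tG(E)$ and that $b=\Psi\mi\cA_\Lambda\sigma(\Psi)$ lies in $B^+$. Then $\Delta_i(\Psi)\ne0$ for all $i$, and $\Lambda$ is given by
\[
y_i(q^{\xi_i}z)=\Delta_i(b)\,\Delta_i(\Psi)/\sigma(\Delta_i(\Psi)).
\]
\end{enumerate}
\end{pro}

\begin{proof}
(1) By Lemma \ref{lem: minors} and \eqref{eq: trunc}, all the $\Delta_i(\chi_N(g_{[p,N]}))$ are units of $\cZ[Y_{i,b}^{\pm1}]$. Hence $\chi_N(g_{[p,N]})\in n_pB^+$ for a unique $n_p\in N^-$ defined over this ring. For $p'\le p$ we get
\[
\Delta_i\big(\chi_N(g_{[p',p-1]})\,n_p\big)=m_i[p',p-1].
\]
By Lemma \ref{lem: span}(2), finitely many of these equations determine $n_p$. For large $N$ we may replace $\chi_N$ by $\chi$ in them. So $n_p$ is independent of $N\gg0$, and $n_{p+2}$ is the shift of $n_p$. By construction, $\chi(g_{[0,1]})n_2\in n_0B^+$. Now specialize.

(2) We first show that $\Delta_i(\Psi)\ne0$, following \cite{FKSZ}. Suppose that $\Psi\in B^-wB^+$. Then $\sigma(\Psi)$ and $\cA_\Lambda\sigma(\Psi)$ lie in the same cell. We have $a_i(r)\in B^-s_iB^-$. So left multiplication by $a_i(r)$ either keeps $w$ or replaces it by $s_iw$, and it must replace it if $s_iw<w$. Each $i$ occurs once in $\cA_\Lambda$, and a nonempty product of distinct simple reflections is not $1$. Hence no replacement takes place. Thus $w$ has no descents, and $w=1$.

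Define $\Psi_p$ for $p\in\Z$ by $\Psi_0=\Psi$ and $\Psi_p=\Lambda(g_p)\Psi_{p+1}$. Then $\Psi_{p+2}=\sigma(\Psi_p)b\mi$. Also $\Delta_i(\Psi_p)=\Delta_i(\Psi_{p+1})$ unless $i\equiv p$, so all the $\Delta_i(\Psi_p)$ are nonzero.

Let $x\in\Gr_M$, with $M$ so large that $\chi_M(x)=\chi(x)$. For $N\ge M$, the element $x$ is obtained from $\chi(x)$ by the substitution
\[
Y_{i,p}\mapsto\Delta_i(g_{[p,N]})/\Delta_i(g_{[p+1,N]}).
\]
To see this, apply the injective map $\chi_N$. This is a rational identity in the variables $r_{i,p}$ with $p\le M$ and the flag $g_{[M+1,N]}B^+$. By Lemma \ref{lem: span}(1), it holds for any flag at which the denominators do not vanish. Apply $\Lambda$, and take the flag $\Psi_{M+1}B^+$. This proves \eqref{eq: ansatz} for $\cl{m}=r_{i,\xi_i}$. The general case follows by shifting $z$ and using multiplicativity.
\end{proof}

\section{Apparent singularities}\label{sec: apparent}

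The matrix $t(g_{[0,2k-1]})$ is a product of $2k$ factors, each with its own moving poles. The goal of this section is to show that these poles cancel, except near the two ends of the product.

\subsection{Valuations on the Grothendieck ring}

Let $\Gr_\FF=\Gr\otimes_\cZ\FF$, where $D_{i,b}\mapsto D_i(bz)$. Let $\sigma$ act on $\Gr_\FF$ by shifting both $z$ and the spectral parameters by $q^2$. It also permutes the moving places, without finite orbits. For a moving place $v$ and $f=\sum f_m\cl{m}\in\Gr_\FF$, put
\[
\nu_v(f)=\min_m\ \ord_v(f_m\Xi_m).
\]
Then $\nu_{\sigma v}(\sigma f)=\nu_v(f)$. Call $f\ne0$ \emph{neutral at $v$} if every nonzero $f_m\Xi_m$ is regular and invertible at $v$. A fixed nonzero $f$ is neutral at all but finitely many places.

\begin{lem}\label{lem: val}
For $f,f'\in\Gr_\FF$:
\begin{enumerate}
\item $\ord_vt(f)\ge\nu_v(f)$;
\item $\nu_v(ff')\ge\nu_v(f)+\nu_v(f')$;
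\item $\nu_v(ff')=\nu_v(f)$ if $f'$ is neutral at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Proposition \ref{pro: t}, because the K-matrices do not depend on $\ep$.

For (2), let $L(m'')$ be a composition factor of $Y=L(m)\otimes L(m')$. The action of $\sfn(mm')\mi\cR$ on $X_Y\otimes W(\ep\mi)$ is a product of four normalized R-matrices. Its order is at least $\ord_v\Xi_m+\ord_v\Xi_{m'}$. The same bound holds on the subquotient $X_{L(m'')}$, where the order equals $\ord_v(\sfn(m''/mm')\Xi_{m''})$. Since $D(n)/\sfn(n)\in F^\times$, the claim follows from \eqref{eq: mult}.

For (3), choose a total order on $\cM$ which is compatible with multiplication and has $A_{i,b}>1$. Let $m$ be the largest monomial at which the minimum $\nu_v(f)$ is attained. Let $m'$ be the largest monomial in $f'$. Consider the coefficient of $\cl{mm'}$ in $ff'$. The pair $(m,m')$ contributes $f_mf'_{m'}\cl{mm'}$. This term has value $\nu_v(f)$, because $\Xi_{mm'}=\Xi_m\Xi_{m'}$ and $f'_{m'}\Xi_{m'}$ is invertible. Any other contributing pair $(m_1,m_1')$ has $m_1m_1'\ge mm'$, hence $m_1>m$. By (2) and the choice of $m$, its contribution has strictly larger value. Hence $\nu_v(ff')\le\nu_v(f)$, and (2) gives equality.
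\end{proof}

\subsection{The degree bound}

Fix $\lambda$, and let $G_k$ be the matrix of $g_{[0,2k-1]}$ on $\sV_\lambda$.

\begin{pro}\label{pro: bound}
There are a finite set $Z$ of moving places and a nonzero $d\in F[\ep]$ such that, for all $k\ge0$:
\begin{enumerate}
\item the row $t(v_\lambda^*G_k)$ is regular at every place outside $\sigma^kZ$;
\item the matrix $d\,\sigma^k(d)\,t(G_k)$ is a polynomial in $\ep$ of degree at most $2\deg d$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma \ref{lem: span}(2), there is a square matrix $M$ over $\Gr_\FF$ with $\det M\neq0$, whose columns have the form $g_{[0,s]}v_\lambda$ with $0\le s\le s_0$. Similarly, there is a matrix $M'$ with $\det M'\neq0$, whose rows have the form $v_\lambda^*g_{[p,-1]}$. Choose $Z$ so that two conditions hold at every moving place outside it. First, all nonzero minors of $M$ and $M'$ are neutral. Second, $\Pi_i(q^sz)$ is invertible for all $i$ and $0\le s\le s_0+1$.

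The entries of $v_\lambda^*G_k\,\sigma^k(M)$ and of $M'G_k\,\sigma^k(M)$ have the form $\Delta_\lambda(g_{[p,2k+s]})$. By Lemma \ref{lem: minors}, they are products of classes $\cl{m_i[p,2k+s]}$. For a string $m=Y_{i,p}Y_{i,p+2}\cdots Y_{i,p'}$, formula \eqref{eq: Xi} telescopes to
\[
\Xi_m=\Pi_i(q^{p-1}z)\,\Pi_i(q^{p'+1}z)\mi.
\]
The first factor is a polynomial in $\ep$. So all these entries have $\nu_v\ge0$ for $v\notin\sigma^kZ$.

Now multiply by the adjugate matrices, and remove the determinants using Lemma \ref{lem: val}(3). We find that the entries of $v_\lambda^*G_k$ have $\nu_v\ge0$ for $v\notin\sigma^kZ$. Likewise, the entries of $G_k$ have $\nu_v\ge0$ for $v\notin Z\cup\sigma^kZ$. By Lemma \ref{lem: val}(1) and Proposition \ref{pro: t}, this proves (1), and shows that $t(G_k)$ is regular outside $Z\cup\sigma^kZ$.

It remains to bound the orders of the poles. Fix $n$ such that $Z\cap\sigma^jZ=\emptyset$ for $|j|\ge n$, and write
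\[
G_k=\sigma^{-n}(G_n)\mi\cdot\sigma^{-n}(G_{k+2n})\cdot\sigma^k(G_n)\mi.
\]
After applying $t$, the middle factor has poles only in $\sigma^{-n}Z\cup\sigma^{k+n}Z$. This set is disjoint from $Z\cup\sigma^kZ$. The outer factors are shifts of one fixed matrix. So the poles of $t(G_k)$ have order bounded independently of $k$. Take for $d$ a sufficiently high power of a polynomial vanishing on $Z$. The bound on the degree holds because $t(G_k)$ is regular at $\ep=\infty$.
\end{proof}

\section{Rigidity}\label{sec: rigid}

\subsection{Reduction of difference modules}

Let $L$ be a finite extension of $\C(\ep)$, and let $x$ be a point of the corresponding smooth projective curve. The valuation at $x$ extends to the Gauss valuation of $L(z)$. Its valuation ring $O_x$ is stable under $\sigma$, has a uniformizer in $L$, and has residue field $F$. By a \emph{lattice} in a difference module over $L(z)$ we mean an $O_x$-lattice on which the difference operator is bijective.

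\begin{lem}\label{lem: lattice}
Let $\mathcal{S}$ be a simple difference module over $F$. Then $\mathcal{S}\otimes_FL(z)$ is simple, and the reduction of any lattice in it is isomorphic to $\mathcal{S}$.
\end{lem}

\begin{proof}
Intersect a submodule with $\mathcal{S}\otimes O_x$ and reduce. The result is a submodule of $\mathcal{S}$ of the same dimension. This proves simplicity. Given a lattice, multiply it by a power of the uniformizer so that it lies in $\mathcal{S}\otimes O_x$ and has nonzero image in $\mathcal{S}$. The induced map from its reduction to $\mathcal{S}$ is surjective, hence bijective.
\end{proof}

\subsection{Proof of the rigidity theorem}\label{ss: proof rigid}

\begin{proof}[Proof of Theorem \ref{intro rigid}]
Write the operators $t\cl{Y_{i,1}}$ over a common denominator in $\C[z,\ep]$ which is not divisible by $\ep$ or $\ep-1$. The coefficients of the powers of $z$ in the numerators are commuting elements of $\End(W)[\ep]$. They preserve a complete flag in $W\otimes L$, for some finite extension $L$ of $\C(\ep)$. The action on the successive quotients defines homomorphisms $\widehat\Lambda_1,\dots,\widehat\Lambda_d\colon\Gr\to L(z)$.

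Choose points $x_0$ and $x_1$ above $\ep=0$ and $\ep=1$. The flag specializes at both points. Hence the $\widehat\Lambda_j$ reduce at $x_1$ to the joint eigenvalues $\Lambda_j$. After renumbering, they reduce at $x_0$ to the $\Lambda^{\mu_j}$. This numbering does not depend on $\lambda$.

Now fix $\lambda$, and consider $\mathcal{E}=\sV_\lambda\otimes W\otimes\FF$ with the operator $\Phi=t(G_1)\sigma$. Let $d\in F[\ep]$ be as in Proposition \ref{pro: bound}. Let $\mathcal{E}_0$ be the $F$-span of the vectors
\[
\Phi^k(d\cdot e)=\sigma^k(d)\,t(G_k)\,e,\qquad k\ge0,\quad e\in\sV_\lambda\otimes W.
\]
By Proposition \ref{pro: bound}(2), $\mathcal{E}_0$ is finite dimensional over $F$. It is stable under $\Phi$, so it is a difference module over $F$. It also spans $\mathcal{E}$ over $\FF$. Consequently $\mathcal{E}\otimes_\FF L(z)$ is a quotient of $\mathcal{E}_0\otimes_FL(z)$.

The module $\cD_\lambda(\widehat\Lambda_j)$ is a subquotient of $\mathcal{E}\otimes_\FF L(z)$. By Lemma \ref{lem: lattice} and the Jordan--H\"older theorem, its composition factors have the form $\mathcal{S}_a\otimes_FL(z)$, for simple difference modules $\mathcal{S}_a$ over $F$.

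Let $x$ be $x_0$ or $x_1$. The lattice $\sV_\lambda\otimes O_x$ induces a lattice in each of these factors. By Lemma \ref{lem: lattice}, its reduction has composition factors $\mathcal{S}_a$. The two reductions are $\cD_\lambda(\Lambda^{\mu_j})$ and $\cD_\lambda(\Lambda_j)$.
\end{proof}

\subsection{A criterion for the Bethe ansatz}\label{ss: galois}

We recall some difference Galois theory \cite[Chapter 1]{vdPS}. Let $\cA\in\tG(F)$. A minimal nonempty closed subvariety of $\tG_F$ stable under $\Psi\mapsto\cA\sigma(\Psi)$ is a torsor under a closed subgroup $H\subset\tG$, acting on the right. This is the \emph{Galois group}, and it is well defined up to conjugacy. The tensor category generated by the associated difference modules is equivalent to the category of representations of $H$. If $H$ lies in a closed subgroup $H_1$, then the torsor maps to an invariant $F$-point of $\tG/H_1$.

Corollary \ref{intro crit} follows from Theorem \ref{intro rigid} and the next proposition.

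\begin{pro}\label{pro: bethe}
A $q$-oper $\Lambda$ is of Bethe form if and only if all composition factors of all the $\cD_\lambda(\Lambda)$ are one-dimensional.
\end{pro}

\begin{proof}
Necessity follows from Proposition \ref{pro: miura}(1). For sufficiency, by Proposition \ref{pro: miura}(2), we must show that $H$ lies in a Borel subgroup.

The group $H$ is triangular in a faithful representation. So $H=H_u\rtimes C$, with $H_u$ unipotent and $C$ diagonalizable. The characters of $C$ correspond to rank one difference modules, and form a subgroup of $F^\times/\{\sigma(f)/f\}$. Considering divisors shows that a torsion class is represented by a constant. The torsion of this group is therefore that of $\C^\times/q^{2\Z}$, which is $(\mathbb{Q}/\Z)^2$. Hence $C$ is generated by a torus $C^0$ and two elements $c_1,c_2$.

By the Borel--Tits theorem, $H$ lies in a parabolic subgroup whose unipotent radical contains $H_u$. Pass to its Levi quotient, and then to the centralizer of $C^0$. This is a connected reductive group with simply connected derived group. By Steinberg's theorem, the centralizer of $c_1$ in it is connected. A maximal torus of this centralizer which contains $c_2$ contains the whole image of $C$. Hence $H$ lies in a Borel subgroup.
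\end{proof}

\section{Generalized $q$-Onsager algebras}\label{sec: onsager}

\subsection{The vacuum}

Let $\Bbbk$ be the algebraic closure of $\mathbb{Q}(q)$ in $\C$. Let $\cB_0$ be the subalgebra generated by the elements
\[
B_i=F_i-c_iE_iK_i\mi\qquad(i\in I\cup\{0\}),
\]
with fixed parameters $c_i\in\Bbbk^\times$, normalized as in \S\ref{ss: K}. Here $\tau=\mathrm{id}$. The K-matrix $\sK$ of $\cB_0$ is defined over $\Bbbk$. It is the product of an operator which acts on each weight space by a constant and the quasi K-matrix $\Upsilon$ \cite{AV1, AV2}. The latter is a series in the $E_i$ with constant term $1$. Every $E_i$ occurs in it with even degree, since changing the signs of $E_i$ and $F_i$ preserves the equations which determine $\Upsilon$.

In this section, $k_V$, $k'_V$ and $\varphi_V$ refer to the pair $(\cB_0,\varrho(\cB_0))$. The second subalgebra has parameters $q^2c_i$. For $h\in T$ we have
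\begin{equation}\label{eq: z=0}
\varphi_V(h)=\Tr_V(\sK'h\sK\mi h)\in\Tr_V(h^2)+z\C[[z]].
\end{equation}
We choose $\sfc(m)$ to be the coefficient of $h^{2\wt m}$ in $\varphi_{L(m)}(h)$. It is multiplicative in $m$, and it is the product of the diagonal entries of $\sK\mi$ and $\sK'$ at the highest weight vector. It lies in $1+z\Bbbk[[z]]$. Define a $q$-oper $\Lambda_h$ by
\[
\Lambda_h\cl{m}=\sfc(m)\mi\varphi_{L(m)}(h),\qquad\Lambda_h(D_{i,b})=\sfc(A_{i,b}).
\]

Up to simultaneous conjugation by $T$, every normalized pair of standard generalized $q$-Onsager algebras has the form $(\Ad(h)\cB_0,\varrho(\cB_0))$. The first K-matrix is then $h\mi\sK h\mi$, and $k_V$ is replaced by $hk_V$. We keep the same $\sfc$. The vacuum eigenvalues of this pair are $\Lambda^\mu=\Lambda_{hK_{-\mu}}$. If $h$ is generic, so is $hK_{-\mu}$.

The following symmetry goes back to Koornwinder \cite{Koo} and Letzter \cite{Let}.

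\begin{lem}\label{lem: weyl}
The function $h\mapsto\varphi_V(h)$ is invariant under the Weyl group.
\end{lem}

\begin{proof}
Fix $i\in I$, and decompose $X_V$ into $T$-stable simple modules over the $i$-th copy of $U_q\mathfrak{sl}_2$. Take a summand with the standard basis $e_0,\dots,e_n$, so that $F_ie_j=[j+1]e_{j+1}$ and $E_ie_j=[n-j+1]e_{j-1}$. Let $k_j$ and $k_j'$ be the coordinates of $k_V$ and $k'_V$. Invariance shows that $k_j=0$ unless $n$ and $j$ are even, and that
\[
k_{j+2}=\frac{q^{n-2j-4}\,[j+1]}{c_i\,[n-j-1]}\,k_j,\qquad k'_{j+2}=\frac{q^2c_i\,[n-j]}{q^{n-2j-2}\,[j+2]}\,k'_j.
\]
Hence
\[
k_{j+2}k'_{j+2}=\frac{[j+1][n-j]}{[j+2][n-j-1]}\,k_jk'_j.
\]
The ratio is inverted by $j\mapsto n-2-j$. So $k_jk'_j=k_{n-j}k'_{n-j}$, which is invariance under $s_i$.
\end{proof}

\subsection{A rank one calculation}

Put
\[
\delta(x)=\frac{(1-x)^2}{(1-q^2x)(1-q^{-2}x)}.
\]

\begin{lem}\label{lem: delta}
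For each $i\in I$ there is $a\in\Bbbk^\times$ such that $\sfc(A_{i,1})\mi=\delta(az^2)$.
\end{lem}

\begin{proof}
The \emph{top} of a module with highest weight $\lambda$ will mean the sum of its weight spaces with weights in $\lambda-\Z\alpha_i$. Let $V=L(Y_{i,q\mi})$ and $V'=L(Y_{i,q})$. The tops of $V,V',\overline V,\overline{V'}$ are two-dimensional evaluation modules for the $i$-th copy of $U_qL\mathfrak{sl}_2$. Each has a weight basis $e_\pm$. The top of a tensor product is the tensor product of the tops \cite{CP}.

So, on the top, the braiding of Lemma \ref{lem: fusion} is a scalar multiple of the six-vertex matrix
\[
1+(\rho-1)\sP,\qquad \rho^{\pm1}=\frac{1-q^2x}{x-q^2}.
\]
Here $\sP$ is the projector onto the $U_q\mathfrak{sl}_2$-invariant line, and $x=az^2$ is the ratio of the two spectral parameters. The sign in the exponent will not matter.

By the parity of $\Upsilon$, the top component of $k_V$ is a multiple of $e_+\otimes e_++\gamma\,e_-\otimes e_-$. The equation $B_ik_V=0$ shows that $\gamma$ is independent of $z$. The same applies to $k_{V'}$, $k'_V$ and $k'_{V'}$. All four top components are killed by $\sP$.

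Let $m$ be the highest monomial of $Y=V\otimes V'$. The invariant line in the top of $Y$ is the highest weight line of the composition factor $L(mA_{i,1}\mi)$. The K-matrices of $Y$ are block triangular with respect to a $U_q\g$-linear splitting of a composition series. Therefore
\[
\sfc(mA_{i,1}\mi)=k'_Y(\sP_{12}\sP_{34}\,k_Y).
\]
Insert Lemma \ref{lem: fusion} and divide by $\sfc(m)$. The scalar factors cancel. In each of the two braidings only the term containing $\sP_{23}$ survives. So $\sfc(A_{i,1})\mi$ is a constant multiple of $(\rho-1)(\rho\mi-1)$, and hence of $\delta(x)$. The constant is $1$, as one sees at $z=0$.
\end{proof}

\begin{lem}\label{lem: riccati}
Let $\zeta\ne0$ lie in a field extension of $\Bbbk$, with $\zeta\notin q^\Z$. Then no rational function $y(z)$ satisfies
\[
y(q\mi z)+\zeta\,\delta(az^2)/y(qz)=1+\zeta.
\]
\end{lem}

\begin{proof}
We may assume that the field is algebraically closed. Suppose that $y$ is a solution. The equation shows that $y(0),y(\infty)\in\{1,\zeta\}$. If two solutions with the same value at $0$ first differ in degree $n$, then $\zeta^{\pm1}=q^{2n}$, which is excluded. So $y(-z)=y(z)$, and we may regard $y$ as a function of $x=az^2$. The equation becomes
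\[
M(x)\binom{y(q^2x)}{1}=y(q^2x)\binom{y(q^{-2}x)}{1},\qquad M(x)=\begin{pmatrix}1+\zeta&-\zeta\delta(x)\\1&0\end{pmatrix}.
\]

Iterate this using the product $M(q^{-4n}x)M(q^{-4n+4}x)\cdots M(q^{4n}x)$, with $n$ large. At a point $x_0\notin q^{2\Z}$ the product is regular and invertible. So the orders of $y$ along the orbit $q^{2+4\Z}x_0$ add up to $0$.

At $x_0=q^2$, exactly two consecutive factors are singular. Their product has entries of order at least $-1$, and determinant of order $-2$. It is therefore $(x-x_0)\mi$ times an invertible matrix. So the orders of $y$ along $q^{4\Z}$ add up to $-1$.

Since $y$ has as many zeros as poles, its orders along the remaining orbit $q^{2+4\Z}$ add up to $1$. It follows that $y(\infty)/y(0)\in q^{2+4\Z}$. But this ratio is $1$ or $\zeta^{\pm1}$, a contradiction.
\end{proof}

\begin{pro}\label{pro: not bethe}
If $h$ is generic, then $\Lambda_h$ is not of Bethe form.
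\end{pro}

\begin{proof}
Suppose that it is, and put $u=h^2$. Define a $q$-oper $\Lambda'$ by dividing $\Lambda_h\cl{m}$ by $u^{\wt m}$ and multiplying $\Lambda_h(D_{j,b})$ by $\alpha_j(u)$. It is again of Bethe form, with $y_j$ replaced by $y_j/\omega_j(u)$. So $\cD_{\omega_i}(\Lambda')$ has a complete invariant flag. The entries of $\cA_{\Lambda'}$ on $\sV_{\omega_i}$ are polynomials in the $\alpha_j(h)\mi$, with coefficients in $\Bbbk(z)$.

Fix $i$ with $\xi_i=0$. Choose a valuation ring of $\C$ which contains $\Bbbk(\alpha_i(h))$, and whose maximal ideal contains $\alpha_j(h)\mi$ for all $j\ne i$. Reduce modulo the corresponding Gauss valuation of $\C(z)$. The reduced operator still preserves a complete flag.

Only the tops survive the reduction. For $j\ne i$, the function $\Lambda'(r_{j,p})$ reduces to $1$, and $\Lambda'(D_{j,b})\mi$ reduces to $0$. By parity and Lemma \ref{lem: weyl}, $\Lambda'(r_{i,0})$ reduces to $1+\zeta$, where $\zeta=\alpha_i(u)\mi$.

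For $j\ne i$, right multiplication by $a_j(1)\delta_j(0)$ fixes the two covectors dual to the weights $\omega_i$ and $\omega_i-\alpha_i$. By Lemma \ref{lem: delta}, the reduced operator therefore has a two-dimensional quotient with matrix
\[
\begin{pmatrix}1+\zeta&-\zeta\,\delta(aq^2z^2)\\1&0\end{pmatrix}.
\]
The flag gives an invariant line in this quotient. Neither coordinate line is invariant, so it is spanned by $(y(z),1)^t$ with $y\neq0$. Then $y$ contradicts Lemma \ref{lem: riccati}.
\end{proof}

\subsection{The Galois group}

Let $h$ be generic, and put $u=h^2$ and $\cA_h=\cA_{\Lambda_h}$. By \eqref{eq: z=0}, $\Lambda_h$ is regular at $z=0$. Its value there is given by the constants $y_i=\omega_i(u)$, with $D_i=1$. By Proposition \ref{pro: miura}(1), $\cA_h(0)$ is conjugate to an element of $uN^+$, and hence to $u$. The operators $1-q^{2n}\Ad(u)$ are invertible for $n>0$. Solving order by order, we find $\Psi_h\in\tG(\C[[z]])$ with
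\begin{equation}\label{eq: frob}
\cA_h\,\sigma(\Psi_h)=\Psi_h\,u.
\end{equation}

\begin{pro}\label{pro: galois}
If $h$ is generic, then the Galois group $H$ of $\cA_h$ contains $G$.
\end{pro}

\begin{proof}
Let $\cD=(\g\otimes F,\Ad(\cA_h)\sigma)$. Let $\mathfrak{h}\subset\cD$ consist of the elements which preserve every difference submodule of every direct sum of tensor powers of $\cD$. By Chevalley's theorem, $\mathfrak{h}$ is the submodule corresponding to the Lie algebra of $\Ad(H)$. It suffices to prove that $\mathfrak{h}=\cD$.

Over $\C((z))$, the element $\Psi_h$ identifies $\cD$ with the constant module defined by $\Ad(u)$. Since $\nu(u)\notin q^{2\Z}$ for weights $\nu\ne0$, every submodule of a sum of tensor powers is then a sum of weight components. Hence
\[
\Ad(\Psi_h)\mi\big(\mathfrak{h}\otimes\C((z))\big)=\Big(\operatorname{Lie}T\oplus\bigoplus_{\alpha\in R}\g_\alpha\Big)\otimes\C((z))
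\]
for some set of roots $R$. The set $R$ is determined by the exponents of $\mathfrak{h}$ at $z=0$, which are $1$ and the $\alpha(u)$, $\alpha\in R$, modulo $q^{2\Z}$.

Let $w$ be in the Weyl group. Since $h$ is generic, there is an automorphism of $\C$ over $\Bbbk$ sending $h$ to $w(h)$. By Lemma \ref{lem: weyl}, it fixes $\cA_h$. It therefore preserves $\mathfrak{h}$ and its set of exponents. So $R$ is stable under the Weyl group. As $\g$ is simply laced, $R$ is either empty or the whole root system.

Suppose that $R$ is empty. Then $\mathfrak{h}$ is a Cartan subalgebra, and lies in only finitely many Borel subalgebras. So the field of definition $F'\subset\C((z))$ of the flag $\Psi_hB^+$ is finite over $F$. By \eqref{eq: frob}, it is stable under $\sigma$. Its branch locus is finite and $\sigma$-stable, so it lies in $\{0,\infty\}$. Hence $F'=\C(z^{1/n})$, and $n=1$ because $F'\subset\C((z))$. By Proposition \ref{pro: miura}(2), $\Lambda_h$ is of Bethe form. This contradicts Proposition \ref{pro: not bethe}.
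\end{proof}

\begin{proof}[Proof of Theorem \ref{intro galois}]
Let $\Lambda$ be a joint eigenvalue matched with $\mu$, and put $h'=hK_{-\mu}$. By Proposition \ref{pro: galois}, each $\cD_\lambda(\Lambda_{h'})$ is simple. By Theorem \ref{intro rigid}, it is isomorphic to $\cD_\lambda(\Lambda)$.

Consider the Galois group of $(\cA_{h'},\cA_\Lambda)$ in $\tG\times\tG$. Its two projections give equivalent representations on each $\sV_\lambda$. By faithfulness, it is the graph of an injective homomorphism $f\colon H\to\tG$, where $H\supset G$. The restriction $f|_G$ is an automorphism of $G$ which fixes the class of every $\sV_\lambda$. So it is inner, and after conjugation we may assume that it is the identity. The intertwiners are then scalars by Schur's lemma, so $f$ is the identity on $H$.

The Galois group thus lies in the diagonal. By \S\ref{ss: galois}, there is an invariant $F$-point of $(\tG\times\tG)/\tG\cong\tG$. This is an element $g\in\tG(F)$ with
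\begin{equation}\label{eq: gauge}
\cA_\Lambda=g\,\cA_{h'}\,\sigma(g)\mi.
\end{equation}
The remaining statements follow from Propositions \ref{pro: galois} and \ref{pro: bethe}.
\end{proof}

\subsection{Baxter functions}

We keep the notation of the last proof.

\begin{lem}\label{lem: denominator}
There is a nonzero $e(z)\in\C[z]$, independent of $h$, $W$ and $\Lambda$, such that the row $e(z)\,v_{\omega_i}^*g$ has entries in $\C[z^{\pm1}]$ for every $i$.
\end{lem}

\begin{proof}
Let $\widehat\Lambda\colon\Gr\to L(z)$ be the homomorphism from \S\ref{ss: proof rigid} which reduces to $\Lambda_{h'}$ at $x_0$ and to $\Lambda$ at $x_1$. Take $\lambda=\omega_i$. The argument given there shows that $\cD_\lambda(\widehat\Lambda)\cong\cD_\lambda(\Lambda_{h'})\otimes_FL(z)$. So there is an invertible matrix $\Gamma$ over $L(z)$ such that
\begin{equation}\label{eq: Gamma}
\Gamma=\widehat\Lambda(G_k)\,\sigma^k(\Gamma)\,\Lambda_{h'}(G_k)\mi\qquad(k\ge0).
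\end{equation}
We examine $\Gamma$ at a nonzero point $z_0$ of the algebraic closure of $L$. For large $|k|$, the matrix $\sigma^k(\Gamma)$ is regular at $z_0$.

Suppose that $z_0\notin\C$. The valuation at $z_0$ is trivial on $F$, so it restricts to a place of $\FF$. This place lies outside $\sigma^kZ$ for large $k$. The basis which makes $t$ triangular does not depend on $z$. So $\widehat\Lambda(v_\lambda^*G_k)$ is regular at $z_0$, by Proposition \ref{pro: bound}(1). By \eqref{eq: Gamma}, so is $v_\lambda^*\Gamma$.

Now suppose that $z_0\in\C^\times$. The normalized R-matrices are regular along the line $z=z_0$, and the $\cP_j$ are units there. The only singularities come from the normalized K-matrices of the fundamental modules and from the $\sfc(A_{j,1})^{\pm1}$. Hence there is a finite set $\Sigma$ such that $\widehat\Lambda(g_p)^{\pm1}$ and $\Lambda_{h'}(g_p)^{\pm1}$ are regular at $z_0$ unless $q^pz_0\in\Sigma$. Both $\Sigma$ and a bound for the orders of these poles are independent of $h$, $W$ and $\Lambda$.

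By \eqref{eq: Gamma}, the pole of $\Gamma$ at $z_0$ has bounded order, and there is none unless $q^pz_0\in\Sigma$ for some $p\ge0$. We can also use \eqref{eq: Gamma} to express $\Gamma$ through $\sigma^{-k}(\Gamma)$. This shows that there is no pole unless $q^pz_0\in\Sigma$ for some $p<0$. Only finitely many $z_0$ satisfy both conditions.

Thus $e(z)\,v_\lambda^*\Gamma$ has entries in $L[z^{\pm1}]$, for a fixed $e(z)\in\C[z]$. Multiply $\Gamma$ by an element of $L^\times$ so that it is integral at $x_1$, with nonzero reduction. The reduction is a nonzero map between the simple modules $\cD_\lambda(\Lambda_{h'})$ and $\cD_\lambda(\Lambda)$. By Schur's lemma, it is a constant multiple of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro poly}]
Here $u=(h')^2$. Define a column $\psi_i=(\psi_{i,a})$ and a row $P_i=(P_{i,a})$ by
\[
\psi_i(q^{\xi_i-1}z)=e(z)\mi\,\Psi_{h'}(z)\,v_{\omega_i},\qquad P_i(q^{\xi_i-1}z)=e(z)\,v_{\omega_i}^*\,g(z).
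\]
The column depends only on $h'$. The row consists of Laurent polynomials, by Lemma \ref{lem: denominator}.

Put $Q_i=P_i\psi_i$ and $\Psi=g\Psi_{h'}$, so that $Q_i(q^{\xi_i-1}z)=\Delta_i(\Psi)$. By \eqref{eq: frob} and \eqref{eq: gauge}, we have $\Psi\mi\cA_\Lambda\sigma(\Psi)=u$. Proposition \ref{pro: miura}(2) now shows that $Q_i\ne0$, and that $\Lambda$ is given by $y_i(z)=\omega_i(u)\,Q_i(q\mi z)/Q_i(qz)$.

Finally, consider the map $P\mapsto P\,\Psi_{h'}v_{\omega_i}$ from the dual of $\cD_{\omega_i}(\Lambda_{h'})$ to $\C((z))$. By \eqref{eq: frob}, it commutes with the difference operators up to a constant. Its source is simple. So its image has dimension $\dim\sV_{\omega_i}$ over $F$, and is spanned by the shifts of any of its nonzero elements. One such element is $\Delta_i(\Psi)$.
\end{proof}

\begin{rem}
Apply $\det_i$ to \eqref{eq: gauge} and use \eqref{eq: D}. This shows that $\det_i(g)$ is a constant multiple of $\cP_i(q^{\xi_i}z)|_{\ep=1}$, which is built from the Drinfeld polynomials of $W$. These conditions play the role of the Bethe equations. For $\mathfrak{sl}_2$, let $P(z)$ be the first row of $g$. The second row is then $P(q^2z)\cA_{h'}(z)\mi$, and the condition prescribes the determinant of these two rows.
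\end{rem}

\begin{rem}
The operators $\Xi_m$, which control the poles in Section \ref{sec: apparent}, are related to \cite{Prz} as follows. In split type $\eta(i)=i^*$. So $\Xi_{A_{i^*,1}}\mi$ is a scalar multiple of
\[
K_i^2\,\phi_i^-(q^{-\mathsf{h}}\ep\mi z\mi)\,\phi_i^-(\kappa\mi\ep\mi z).
\]
On $W$, the series $\phi_i^-$ and $\phi_i^+$ are expansions of the same rational function. Apart from the factor $K_i^2$, this therefore has the shape $\phi_i^-(z\mi)\phi_i^+(Cz)$ of the factorization theorem for $\Theta_i(z)$, whose eigenvalues define the Drinfeld rational fractions.
\end{rem}

\begin{thebibliography}{CYSW}

\bibitem[ALPV]{ALPV} A. Appel, J.-R. Li, T. Prze\'zdziecki and B. Vlaar, \emph{Quantum loop symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.

\bibitem[AV1]{AV1} A. Appel and B. Vlaar, \emph{Universal K-matrices for quantum Kac--Moody algebras}, Represent. Theory 26 (2022); arXiv:2007.09218.

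\bibitem[AV2]{AV2} A. Appel and B. Vlaar, \emph{Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.

\bibitem[AV3]{AV3} A. Appel and B. Vlaar, \emph{Tensor K-matrices for quantum symmetric pairs}, arXiv:2402.16676.

\bibitem[AV4]{AV4} A. Appel and B. Vlaar, \emph{Boundary transfer matrices arising from quantum symmetric pairs}, arXiv:2410.21654.

\bibitem[BG]{BG} P. Baseilhac and A. M. Gainutdinov, \emph{FRT presentation of the $q$-Onsager comodule algebra and refined $q$-characters}, arXiv:2611.12874.

\bibitem[BT]{BT} P. Baseilhac and Z. Tsuboi, \emph{Asymptotic representations of augmented $q$-Onsager algebra and boundary K-operators related to Baxter Q-operators}, Nuclear Phys. B 929 (2018).

\bibitem[Be]{Beck} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994).

\bibitem[CYSW]{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, \emph{Off-diagonal Bethe ansatz solutions of the anisotropic spin-$1/2$ chains with arbitrary boundary fields}, Nuclear Phys. B 877 (2013).

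\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the simply laced case}, J. Algebra 184 (1996).

\bibitem[Da]{Dam} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[FL]{FL} L. Francone and B. Leclerc, \emph{An introduction to $(G,c)$-bands}, arXiv:2508.19066.

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. 164 (2015).

\bibitem[FKSZ]{FKSZ} E. Frenkel, P. Koroteev, D. Sage and A. Zeitlin, \emph{$q$-opers, $QQ$-systems, and Bethe ansatz}, J. Eur. Math. Soc. 26 (2024).

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001).

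\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras}, Contemp. Math. 248 (1999).

\bibitem[He]{Her} D. Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. 596 (2006).

\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. 18 (2016).

\bibitem[HZ]{HZ} D. Hernandez and H. Zhang, \emph{Shifted Yangians and polynomial R-matrices}, Publ. Res. Inst. Math. Sci. 60 (2024).

\bibitem[KMN]{KMN} N. Kitanine, J.-M. Maillet and G. Niccoli, \emph{Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV}, arXiv:1401.4901.

\bibitem[Ko]{Koo} T. Koornwinder, \emph{Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. 24 (1993).

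\bibitem[KSS]{KSS} P. Koroteev, M. Shim and R. Singh, \emph{$q$-Opers and quantum/classical duality beyond type A}, arXiv:2609.04739.

\bibitem[LaP]{LP} A. Lazarescu and V. Pasquier, \emph{Bethe ansatz and $Q$-operator for the open ASEP}, J. Phys. A 47 (2014).

\bibitem[Le]{Let} G. Letzter, \emph{Quantum symmetric pairs and their zonal spherical functions}, Transform. Groups 8 (2003).

\bibitem[LiP]{LiP} J.-R. Li and T. Prze\'zdziecki, \emph{Compatibility of Drinfeld presentations for split affine Kac--Moody quantum symmetric pairs}, preprint (2024).

\bibitem[Na]{Nak} H. Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of quantum affine algebras}, Represent. Theory 7 (2003).

\bibitem[Ne]{Nep} R. Nepomechie, \emph{Bethe ansatz solution of the open XXZ chain with nondiagonal boundary terms}, J. Phys. A 37 (2004).

\bibitem[Pr]{Prz} T. Prze\'zdziecki, \emph{Drinfeld rational fractions for affine Kac--Moody quantum symmetric pairs}, Selecta Math. 31 (2025); arXiv:2311.13705.

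\bibitem[PS]{vdPS} M. van der Put and M. Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem[Sk]{Skl} E. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988).

\bibitem[VW]{VW} B. Vlaar and R. Weston, \emph{A Q-operator for open spin chains I: Baxter's TQ relation}, arXiv:2001.10760.

\bibitem[Ze]{Zei} A. Zeitlin, \emph{The $q$-Miura transformation and fundamental $q$-characters}, arXiv:2611.40362.

\end{thebibliography}

\end{document}
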